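# Restricted t-matchings in degree-bounded graphs via one edge cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paluch and Wasylkiewicz gave fast algorithms for finding a maximum weight $t$-matching without $t$-regular complete multipartite subgraphs in a graph of maximum degree $t+1$. We give a short proof of their theorem, including its running times, by a linear-time reduction to one ordinary minimum weight edge cover. The same argument handles all their variants, weighted and unweighted, and uses matching algorithms only as black boxes.

## 1. Introduction

Let $t\ge 3$ be an integer, which is part of the input. Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges, no isolated vertices and maximum degree at most $t+1$, with weights $w:E\to\mathbb R_{\ge0}$. A *$t$-matching* is an edge set with at most $t$ edges at each vertex.

For a divisor $q$ of $t$, let $K^p_q$ be the complete multipartite graph with $p=t/q+1$ classes of size $q$. It is $t$-regular and has $t+q$ vertices. Fix a set $Q$ of divisors of $t$, no two of which are consecutive integers. A subgraph of $G$, not necessarily induced, is *forbidden* if it is a copy of $K^p_q$ with $q\in Q$. A $t$-matching is *feasible* if it contains no forbidden subgraph.

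We assume that $w$ is *vertex-induced* on every forbidden subgraph $H$. This means that there are real, possibly negative, *potentials* $r(v)$, depending on $H$, with $w(ab)=r(a)+r(b)$ for all $ab\in E(H)$. Neither the forbidden subgraphs nor the potentials are given.

### Previous results

For unit weights, polynomial algorithms were given by Bérczi and Végh [1] for $Q=\{1,t\}$, which forbids $K_{t+1}$ and $K_{t,t}$, and by Kobayashi and Yin [5] for $Q=\{q\}$. Iwamasa, Kobayashi and Takazawa [4] allow maximum degree $2t-1$, for fixed $t$ and unit weights, using an algorithm for the Boolean edge-CSP.

The main theorem of Paluch and Wasylkiewicz [8] is that, for $Q=\{1,t\}$ and for $Q=\{q\}$, a maximum weight feasible $t$-matching can be found in time $O(\min\{nm\log n,n^3\})$, and in time $O(\sqrt n\,m)$ for unit weights. We know of no other proof of this theorem. We prove it in the following form.

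**Theorem.** *A maximum weight feasible $t$-matching can be found in $O(m)$ time plus one maximum weight matching computation in a graph with $O(n)$ vertices and $O(m)$ edges. If $w\equiv1$, a maximum cardinality matching computation suffices.*

A maximum weight matching can be found in time $O(n(m+n\log n))$ [2], and a maximum cardinality matching in time $O(\sqrt n\,m)$ [6]. The same bounds therefore hold for our problem. The second equals the bound of [8], and the first slightly improves it.

### What is borrowed and what is new

Three ideas come from [8]: computing the complement of the $t$-matching, representing an edge by two half-edges (a device introduced in [7]), and treating a disjoint family of forbidden subgraphs first and the rest by local exchanges. A subfamily-and-repair strategy also appears in [4]. No lemma of these papers is used. The simplifications are as follows.

1. **Edge covers replace degree-constrained subgraphs.** After a shift of the potentials, one half-edge gadget serves all $p$ and $q$, with no upper degree bounds and no negative weights. This removes the modification of the internals of Gabow's algorithm in [8], and also the separate alternating-path argument for unit weights.
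2. **The hardest case becomes a parity argument.** For $q=2$, many forbidden subgraphs can share one vertex set. In [8] this needs a further gadget and a case analysis involving the signs of the potentials. We only detach some edges at one vertex.
3. **One overlap lemma** replaces the five in [8].
4. **A greedy hitting set** reduces the search for forbidden subgraphs to independent local searches. We never enumerate all forbidden subgraphs or their intersections.

Besides a matching algorithm, the only outside tool is the depth-first search for cut vertices [9]. Arithmetic operations on weights take unit time.

## 2. How forbidden subgraphs overlap

The degree bound gives the following fact.

> $(\star)$ Each vertex of a forbidden subgraph $H$ lies on at most one edge outside $E(H)$.

The weights on a triangle $abc$ determine its potentials, since $2r(a)=w(ab)+w(ac)-w(bc)$. A forbidden subgraph without a triangle is bipartite, and then one potential may be chosen freely. In both cases the remaining potentials follow along a spanning tree, in $O(t^2)$ time. For $w\equiv 1$ we take $r\equiv\frac12$.

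We first describe the forbidden subgraphs with a given vertex set.

**Lemma 1.** *Let $q\in Q$, let $A\subseteq V$ have $t+q$ vertices, and let $J$ be the complement of $G[A]$.*

*(a) $A$ is the vertex set of a forbidden subgraph if and only if every component of $J$ has $q$ vertices, or $q=2$ and every component has at most two vertices.*

*(b) Such a subgraph $H$ is unique unless $q=2$ and the set $C$ of isolated vertices of $J$ has at least four elements. In that case we call $H$* **dense***, with* **core** *$C$. The forbidden subgraphs on $A$ are then obtained from $G[A]$ by deleting any perfect matching of $C$.*

*(c) If $H$ is dense, its potentials induce $w$ on all of $G[A]$. Hence forbidden subgraphs with the same vertex set have the same weight.*

*Proof.* Forbidden subgraphs on $A$ correspond to partitions of $A$ into $q$-sets that are unions of components of $J$. If such a partition exists, then by $(\star)$ the graph $J$ is a disjoint union of $q$-cliques minus a matching. For $q\ne2$, a $q$-clique minus a matching is connected, so the classes are the components. For $q=2$, the classes are the two-vertex components together with any pairing of the isolated vertices, whose number is even because $|A|$ is. This proves (a) and (b).

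For (c), let $uv$ be an edge of $G[A]$ outside $H$, so $\{u,v\}$ is a class inside $C$. Take another class $\{u',v'\}\subseteq C$ and a vertex $c$ of a third class, which exists since $t\ge3$. Re-pairing the two classes as $\{u,u'\},\{v,v'\}$ gives a forbidden subgraph $H'$ containing $uv$. The triangles $uv'c$ and $vu'c$ lie in both $H$ and $H'$. So the potentials of $H$ and $H'$ agree at $u$ and $v$, and $w(uv)=r(u)+r(v)$. Every forbidden subgraph on $A$ thus has weight $t\sum_{a\in A}r(a)$. ∎

Next we consider different vertex sets. Two subgraphs *meet* if they share a vertex.

**Lemma 2.** *Let $H,H'$ be forbidden subgraphs that meet, with $V(H)\ne V(H')$ and $|V(H)|\le|V(H')|$. Put $X=V(H')\setminus V(H)$. Then one of the following holds.*

*(a) $X=\{x\}$, and $H'$ arises from $H$ by substituting $x$ for a vertex $u$. That is, $H'-x=H-u$ and $N_{H'}(x)=N_H(u)$.*

*(b) $X=\{x,x'\}$, and $H'$ has a 4-cycle $xyy'x'$ with $yy'\in E(H)$.*

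*Proof.* The assumptions give $X\neq\emptyset$. By $(\star)$ at a common vertex, $H$ and $H'$ have a common edge $yy'$. In a complete multipartite graph, every vertex is adjacent to an end of every edge. So each vertex of $X$ is adjacent in $H'$ to $y$ or $y'$, and $(\star)$ gives $|X|\le2$.

If $|X|=2$, name its vertices so that $xy,x'y'\in E(H')$. By $(\star)$, neither $xy'$ nor $x'y$ is an edge. So in $H'$ the vertex $x$ is in the class of $y'$, and $x'$ is in the class of $y$. Hence $xx'\in E(H')$, giving (b).

If $X=\{x\}$, then $|V(H')|\le|V(H)|+1$. As $Q$ contains no consecutive integers, $|V(H')|=|V(H)|$. Let $u$ be the vertex of $H$ outside $H'$. Every edge of $H'-x$ has an end adjacent to $x$, so it belongs to $H$ by $(\star)$. Thus $H'-x\subseteq H-u$, and counting edges gives equality. The vertices of degree $t-1$ in this graph form both $N_{H'}(x)$ and $N_H(u)$. ∎

The *rank* of a forbidden subgraph $H$ is the pair $(|V(H)|,w(H))$. Ranks are compared lexicographically.

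**Lemma 3 (repair).** *Let a $t$-matching $M$ contain a forbidden subgraph $H$. Suppose we are given a forbidden subgraph $H'$ that meets $H$, has a different vertex set, and has rank at least that of $H$. Then in $O(t^2)$ time we can change $M$ into a $t$-matching $M'$ with $w(M')\ge w(M)$ that contains neither $H$ nor any new forbidden subgraph.*

*Proof.* Apply Lemma 2. No edge between $X$ and $V(H)$ is in $M$, because $H$ already uses $t$ edges at each of its vertices.

In case (a), $w(H)\le w(H')$, so some $y\in N_H(u)$ has $w(uy)\le w(xy)$. Put $M'=M-uy+xy$. The vertex $x$ has at least $t$ neighbours in $V(H)$, so its degree in $M$ is at most one.

In case (b), put $M'=(M\setminus\{xx',yy'\})\cup\{xy,x'y'\}$. The potentials of $H'$ give $w(xy)+w(x'y')=w(xx')+w(yy')$. So the weight does not decrease, whether or not $xx'\in M$. Each of $x,x'$ has at least $t-1$ neighbours in $V(H)$, so its degree in $M\setminus\{xx'\}$ is at most one.

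In both cases an edge of $H$ is removed. Degrees rise only in $X$, where they end up at most $2<t$. So $M'$ is a $t$-matching. Every new edge has an end in $X$, and hence lies in no $t$-regular subgraph of $M'$. ∎

## 3. A disjoint family needs one edge cover

Consider a graph with weights $w'\ge0$ and a set of non-isolated vertices called *terminals*. A *cover* is an edge set with an edge at every terminal. The following reduction is folklore; see, for example, [3].

**Lemma 4.** *A minimum weight cover can be found in linear time plus one maximum weight matching computation in a subgraph. For unit weights, a maximum cardinality matching suffices.*

*Proof.* Let $\mu(v)$ be the least weight of an edge at $v$ if $v$ is a terminal, and $0$ otherwise. For a matching $N$, put
$$c(N)=w'(N)+\sum_{v\text{ missed by }N}\mu(v).$$
Adding a lightest edge at each missed terminal turns $N$ into a cover of weight at most $c(N)$. Conversely, let $N$ be a maximal matching inside a cover $F$. The terminals missed by $N$ are covered by distinct edges of $F\setminus N$, so $w'(F)\ge c(N)$.

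It therefore suffices to minimize $c(N)=\sum_v\mu(v)-g(N)$, where $g(ab)=\mu(a)+\mu(b)-w'(ab)$. Discard the edges with $g\le0$ and find a matching of maximum $g$-weight. For unit weights, every remaining edge has $g=1$. ∎

Let OPT be the maximum weight of a feasible $t$-matching.

**Lemma 5.** *Let $\mathcal P$ be a given family of vertex-disjoint forbidden subgraphs. Within the bounds of the Theorem, we can find a $t$-matching $M$ with $w(M)\ge\mathrm{OPT}$ that contains no forbidden subgraph with the same vertex set as a member of $\mathcal P$.*

*Proof.* Make the vertices of degree $t+1$ terminals. Then $E\setminus F$ is a $t$-matching exactly when $F$ is a cover of $G$. Let $W=\max_e w(e)$. We build a graph $G'$ from $G$ by one modification for each $H\in\mathcal P$. Write $r$ for the potentials of $H$.

* **$H$ is not dense.** Let its classes be $V_1,\dots,V_p$, and put $\kappa=W-\min r$. Keep all edges of $H$, and add new terminals $u_1,\dots,u_p$ and $z_1,\dots,z_{p-2}$. Join $u_i$ to each $a\in V_i$ by a *half-edge* of weight $r(a)+\kappa$. Join each $u_i$ to each $z_j$ by a *filler edge* of weight $R=\max r+\kappa$. Every half-edge has weight between $W$ and $R$. Put $\gamma_H=2\kappa+(p-2)R$.

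* **$H$ is dense, with core $C$.** Choose $u\in C$ of largest potential. For each $v\in C-u$, *detach* the edge $uv$ from $v$: replace its end $v$ by a new non-terminal leaf. The edge keeps its name and weight, but in $G'$ it no longer covers $v$. Put $\gamma_H=0$.

Note that each core vertex is a terminal, is adjacent in $G$ to all other vertices of $H$, and has no further neighbours.

Each modification adds $O(|V(H)|)$ vertices and $O(|E(H)|)$ edges. So $G'$ has $O(n)$ vertices and $O(m)$ edges. Its weights are nonnegative, and all equal $1$ if $w\equiv1$. Let $\gamma=\sum_{H\in\mathcal P}\gamma_H$.

The changes in the next two claims are local to each $H$, so they do not interfere with each other. If an edge to be inserted is already present, we keep one copy, which cannot increase the weight.

**Claim A.** *If $E\setminus F$ is feasible, then $G'$ has a cover of weight at most $w(F)+\gamma$.*

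Suppose $H$ is not dense. Then $F$ contains an edge $ab$ of $H$, say with $a\in V_i$ and $b\in V_j$. Replace it by $u_ia$, $u_jb$ and $p-2$ filler edges matching the other vertices $u_l$ to $z_1,\dots,z_{p-2}$. This adds exactly $\gamma_H$ to the weight.

Suppose $H$ is dense. If $F$ contains no detached edge at $u$, there is nothing to do. Otherwise fix one, $uv$, and replace every other edge $ua\in F$ by $va$. By Lemma 1(c) and $r(v)\le r(u)$, the weight does not increase. Now $uv$ is the only edge of $F$ at $u$, so $v$ is the only terminal of $H$ that may be uncovered in $G'$.

If $v$ is uncovered, then no replacement took place, and $uv$ is also the only edge of $F$ at $v$. The edges of $F$ inside $V(H)$ cover $C$ in $G$. By feasibility and Lemma 1(b), they do not form a perfect matching of $C$. So one of them, $ab$, has an end $a$ that lies outside $C$ or on a second edge of $F$. Necessarily $a,b\notin\{u,v\}$. Replace $uv,ab$ by $ua,vb$, which have the same total weight. In $G'$ these edges cover $u$, $v$ and $b$. The vertex $a$ is covered by $ua$ if $a\notin C$, and by its second edge otherwise. This proves Claim A.

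**Claim B.** *From a cover of $G'$ of weight $\omega$ we can find, in $O(m)$ time, a cover $F$ of $G$ with $w(F)\le\omega-\gamma$ such that $E\setminus F$ contains no forbidden subgraph with vertex set $V(H)$, for any $H\in\mathcal P$.*

Suppose $H$ is not dense, and the cover has half-edges at exactly $h$ of the vertices $u_i$. It covers all $z_j$ and the other $p-h$ vertices $u_i$, so it has at least $\max\{p-2,p-h\}$ filler edges. If $h<2$, trade $2-h$ filler edges for half-edges at $2-h$ further vertices $u_i$. This does not increase the weight.

We now have at least $p-2$ filler edges and two half-edges $u_ia,u_jb$ with $i\ne j$. Replace all filler edges and these two half-edges by the edge $ab$ of $H$. This saves at least $\gamma_H$. Replace each remaining half-edge $u_lc$ by any edge of $H$ at $c$, which weighs at most $W$. All terminals of $G$ stay covered. Since $ab\in F$, the set $E\setminus F$ does not contain $H$, the only forbidden subgraph on $V(H)$.

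Suppose $H$ is dense, with $|C|=2k$. We simply reattach the detached edges. The cover of $G'$ has an edge at $u$, and at least $k$ other edges covering the $2k-1$ vertices of $C-u$. So $F$ contains at least $k+1$ of the $|E(H)|+k$ edges inside $V(H)$. Too few remain for a $t$-regular graph on $V(H)$. This proves Claim B.

Compute a minimum weight cover of $G'$ by Lemma 4. By Claim A it weighs at most $w(E)-\mathrm{OPT}+\gamma$. Apply Claim B and return $M=E\setminus F$. ∎

## 4. Finding enough forbidden subgraphs

**Lemma 6.** *In $O(m)$ time we can find a list $\mathcal L$ of $O(m/t^2)$ forbidden subgraphs such that every forbidden subgraph meets a member of $\mathcal L$ of at least its own rank.*

*Proof.* **A hitting set.** Let $D$ be the set of vertices of degree at least $t$, so $|D|\le2m/t$. Start with $S=\emptyset$ and scan the vertices once. Add $v$ to $S$ if $v$ has at least $t$ neighbours in $D$ that each currently have at most one neighbour in $S$. With a counter at each vertex, this takes $O(m)$ time.

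Charge each addition to $t$ such neighbours. No vertex is charged more than twice, so $|S|\le2|D|/t\le4m/t^2$. Moreover, $S$ meets every forbidden subgraph $H$. Otherwise, by $(\star)$, no vertex of $H$ ever has two neighbours in $S$, and so any vertex of $H$ would have been added when scanned.

It remains to find, for each $s\in S$ and in $O(t^2)$ time, a forbidden subgraph of highest rank through $s$, if there is one. These subgraphs form $\mathcal L$. Let $H$ be any forbidden subgraph through $s$. Of any two edges at $s$, one is in $H$. By trying both, we may assume that we know an edge $sa$ of $H$.

**Two classes (if $t\in Q$).** The classes of $H$ are $t$-sets $B\subseteq N(s)$ and $B'\subseteq N(a)$. Form the adjacency matrix and the weight matrix with rows $N(s)$ and columns $N(a)$, and compute their row sums, column sums and totals. Each of the at most $(t+1)^2$ submatrices $B\times B'$ omits at most one row and one column, so its sum is available in constant time. The pair $B,B'$ gives a $K_{t,t}$ exactly when its adjacency sum is $t^2$, and the other sum is then its weight.

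**At least three classes.** Now $H$ contains a triangle $sab$. By $(\star)$, at most two common neighbours of $s$ and $a$ fail to complete such a triangle. So it suffices to try three of them as $b$, or all of them if there are fewer.

Let $U$ be the set of the $O(t)$ vertices adjacent to at least two of $s,a,b$. Then $V(H)\subseteq U$. At most three edges leave $V(H)$ from $s,a,b$, so at most one vertex of $U$ is outside $H$. Thus $V(H)$ is $U$ or some $U-z$.

Build the complement $J$ of $G[U]$. One depth-first search with lowpoints [9] and subtree sizes gives the component sizes of $J$ and of every $J-z$, in $O(t^2)$ total time. Indeed, deleting $z$ splits its component into those child subtrees of $z$ that have no edge to a proper ancestor of $z$, and at most one remaining piece. Lemma 1(a) now tells us which of the sets $U$ and $U-z$ are vertex sets of forbidden subgraphs.

By Lemma 1(c), each such set has a single rank. Construct a forbidden subgraph and compute its weight directly for $U$ and for one successful set $U-z_0$, where these exist. By Lemma 2(a), the subgraph on any other successful set $U-z$ arises from the one on $U-z_0$ by substituting $z_0$ for $z$. So its weight takes only $O(t)$ further time.

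Every candidate accepted in either case is forbidden, even after a wrong guess of $a$ or $b$. We output a candidate of highest rank among those containing $s$. ∎

## 5. Proof of the Theorem

Compute $\mathcal L$ by Lemma 6. Compare its entries by rank, breaking ties by position in the list. Record at each vertex the highest entry containing it. For a forbidden subgraph $H$, let $H^*$ be the highest entry that meets $H$. It can be read off in $O(t)$ time, and its rank is at least that of $H$.

Let $\mathcal P$ consist of the entries that meet no higher entry. These are vertex-disjoint. Apply Lemma 5 to $\mathcal P$ to obtain a $t$-matching $M$ with $w(M)\ge\mathrm{OPT}$.

The forbidden subgraphs in $M$ are the $t$-regular components of $(V,M)$ that have $t+q$ vertices for some $q\in Q$ and whose complement is a disjoint union of cliques. There are $O(m/t^2)$ of them, and they can be listed in $O(m)$ time.

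For each such $H$ we have $V(H^*)\ne V(H)$. Otherwise $H^*$ would meet no higher entry and would belong to $\mathcal P$, contradicting Lemma 5. So we can go through these subgraphs once and repair each one still present, using Lemma 3 with $H'=H^*$. This takes $O(m)$ time in total, creates no forbidden subgraph and loses no weight. The result is a feasible $t$-matching of weight at least OPT. ∎
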